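# Metastable configurations on random graphs of large finite connectivity: the quenched entropy and the order of the transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berg and Sellitto proposed a replica-symmetric free energy for the one-flip stable configurations of the Ising ferromagnet on a Poisson random graph. We prove that its paramagnetic branch is exact at every sufficiently large fixed connectivity $c$, when a vanishing fraction of unstable spins is allowed. For configurations with no unstable spin we obtain upper and lower bounds which both tend to $0.1992$ as $c$ grows. The transition to ferromagnetic configurations is shown to be of first order at large $c$, at inverse temperature $(0.398+o(1))/c$. The entropy formula extends to bonds of random sign.

## I. Introduction

A spin configuration is metastable if no single flip lowers its energy. For the Sherrington–Kirkpatrick model the expected number of such configurations grows as $e^{0.1992N}$ [2,3], a result made rigorous in [4]. Graphs of fixed connectivity have been treated by annealed and cavity calculations [5–7].

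When the connectivity fluctuates, the quenched average involves a whole distribution of cavity fields. Berg and Sellitto [1] derived it for the ferromagnet under a replica-symmetric (RS) ansatz and tested it by simulation. They also concluded from numerical solutions that the ferromagnetic transition stays of second order at high connectivity.

Rigorous work has concerned dense graphs or the limit $c\to\infty$. Gamarnik and Li [8] computed moments of the number of locally optimal cuts. Minzer, Sah and Sawhney [9] located the threshold for stable bisections of $G(N,1/2)$. Closest to this paper, Dandi, Gamarnik and Zdeborová [10] treated sparse graphs, tolerating a fraction of unstable sites that vanishes only as $c\to\infty$. Both [9] and [10] rely on numerically checked hypotheses. To our knowledge the quenched entropy has not been established on a Poisson graph at any fixed $c>1$.

Here we prove the RS formula at every large fixed $c$. The fraction of unstable sites is sent to zero after $N\to\infty$, with $c$ held fixed. If no unstable site is allowed, we obtain two bounds rather than an equality. These bounds suffice to show that the transition is of first order, in contrast to the conclusion of [1]. Phase coexistence had been found by the cavity method on the 3-regular graph [6].

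We use three known tools: Salez's solution of the cavity equations for degree-constrained subgraphs [11], moments conditioned on the local structure of the graph [12,13], and Frieze's combination of a second moment with concentration [14]. The new step is an entropy inequality on the Poisson tree, of Brascamp–Lieb type [15], which remains exact in the presence of sites of atypical connectivity.

Section II states the formula and proves it. Section III draws the consequences for the ferromagnet, and Section IV treats disordered bonds. Technical steps are in the appendices.

## II. The ferromagnet on a Poisson graph

Let $G$ have $N$ sites, each bond being present independently with probability $c/N$. Write $M$ for the number of bonds, $d_i$ for the connectivities, $h_i=\sum_{j\sim i}\sigma_j$ for the local fields and $t_{ij}=\sigma_i\sigma_j$. The energy density is $E=-N^{-1}\sum t_{ij}$ and the magnetisation is $\bar\sigma=N^{-1}\sum\sigma_i$. A bond is *unsatisfied* if $t_{ij}=-1$.

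For $r\in\{0,2\}$ put $b(d)=\max\{0,\lfloor (d-r)/2\rfloor\}$. A site is *$r$-stable* if at most $b(d_i)$ of its bonds are unsatisfied. The case $r=0$ is the usual condition $\sigma_ih_i\ge0$, and $r=2$ is auxiliary.

Let $Z^{r,\varepsilon}$ be the sum of $e^{-\beta NE}$ over configurations in which at most $\varepsilon N$ sites fail to be $r$-stable. Thus $Z^{0,0}$ is the partition function of [1]. We split $Z^{r,\varepsilon}=Z_P^{r,\varepsilon}+Z_F^{r,\varepsilon}$, where $Z_P$ collects the configurations with $|\bar\sigma|\le1/100$. Below, "whp" means with probability tending to one as $N\to\infty$, and $C$ denotes absolute constants.

### A. Annealing over signs, and the RS formula

Suppose for a moment that the bonds carry independent uniform signs. Averaging $Z^{r,0}$ over the signs alone gives $2^{N-M}e^{\beta M}\sum_B z^{|B|}$. Here $z=e^{-2\beta}$, and $B$ runs over sets of bonds with at most $b(d_i)$ bonds at each site.

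Let $W_n(x_1,\dots,x_k)$ be the sum of the elementary symmetric polynomials of degree at most $n$ in $zx_1,\dots,zx_k$, with $W_{-1}=0$. The cavity equations for the sets $B$ are

$$x_{i\to j}=\frac{W_{b(d_i)-1}\big((x_{l\to i})_{l\ne j}\big)}{W_{b(d_i)}\big((x_{l\to i})_{l\ne j}\big)} .\tag{1}$$

Salez [11, Lemma 2 and Theorem 3] proved that on a unimodular network of finite mean degree, with capacities $b\ge1$, these equations almost surely have a unique, globally attractive solution. Sites with $b=0$ send $x=0$, and their bonds can be deleted. The theorem therefore applies to the Poisson($c$) Galton–Watson tree $T$ with root $o$. The messages entering $o$ are independent copies $x_1,x_2,\dots$ of one random variable. With $k$ an independent Poisson($c$) variable, define

$$\psi_r(c,\beta)=\Big(1-\frac c2\Big)\ln2+\frac{\beta c}2+\mathbb E\ln W_{b(k)}(x_1,\dots,x_k)-\frac c2\,\mathbb E\ln(1+zx_1x_2).\tag{2}$$

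For $r=0$, (1) and (2) are the saddle-point equation and the free energy of [1] on their paramagnetic solution. Their remaining variable $y$ is given by $2\beta y=\beta-\ln x_{i\to j}$.

**Theorem 1.** *There is $c_0$ such that the following holds for $c\ge c_0$, $0\le\beta\le1/c$ and $r\in\{0,2\}$. For every $\delta>0$ and all sufficiently small $\varepsilon>0$, whp*
$$\big|N^{-1}\ln Z_P^{r,\varepsilon}-\psi_r(c,\beta)\big|\le\delta .$$

Section III shows that this range of $\beta$ extends beyond the transition. We shall use three standard properties of $G$, which hold whp (Appendix D).

- **(G1)** For all $\sigma$ and all sets of sites $U$, $\big|\sum_{i\in U}(h_i-c\bar\sigma)\big|\le C\sqrt c\,N$.
- **(G2)** Given $s>0$ there is $\xi>0$ such that, for large $c$, no $\sigma$ has more than $sN$ sites with $|h_i|\le3\xi\sqrt c$.
- **(G3)** Given $\theta>0$ there is $s>0$ such that, for large $c$, every set of at most $sN$ sites spans at most $\theta c$ bonds per site. For some $s(c)>0$, every set of at most $s(c)N$ sites spans at most $3/2$ bonds per site.

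### B. Moments at fixed local structure

The *star* of a site consists of the site and its neighbours. A *profile* $\nu$ assigns to each site $i$ of $T$ a law $\nu_i$ for the spins on its star, in one or two replicas. The assignment is measurable and invariant under isomorphisms, and $\nu_i,\nu_j$ have the same marginal $\nu_{ij}$ on each bond. With $H$ the Shannon entropy, put

$$S(\nu)=\mathbb E\Big[H(\nu_o)-\tfrac12\sum_{j\sim o}H(\nu_{oj})\Big],\qquad e(\nu)=\tfrac12\,\mathbb E\sum_{j\sim o}\nu_{oj}(t_{oj}).$$

Pairs $(G_N,\sigma_N)$ *converge to $\nu$* if, for every $\ell$, the joint law of the depth-$\ell$ neighbourhood and the star spins of a uniform site converges to that given by $T$ and $\nu_o$.

It is convenient to use the multigraph with $M=cN/2+o(N)$ independent uniform bonds. It is simple with probability bounded below, so statements holding whp transfer to $G$.

**Lemma 1** (Appendix A). *For a set $\mathcal Y_N$ of pairs $(G,\sigma)$, let $Y=\#\{\sigma:(G,\sigma)\in\mathcal Y_N\}$.*

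1. *Suppose the graphs converge locally to $T$ along every sequence chosen from the sets $\mathcal Y_N$. Then $\limsup N^{-1}\ln\mathbb EY\le\sup S(\nu)$, the supremum being over limit profiles. With weights $e^{-\beta NE}$, replace $S$ by $S+\beta e$.*
2. *For each $\nu$ there are sets $\mathcal Y_N$, all of whose sequences converge to $\nu$, with $\mathbb EY\ge e^{N(S(\nu)-o(1))}$.*

The cavity solution defines a profile $P$. Under $P_i$ the spin $\sigma_i$ is uniform. Independently, the set $B$ of unsatisfied bonds at $i$ has weight $\mathbf 1\{|B|\le b(d_i)\}\prod_{j\in B}zx_{j\to i}$. By (1), the bond $ij$ is unsatisfied with odds $zx_{i\to j}x_{j\to i}$, as seen from either end.

Consider a two-replica profile $\nu$ whose first replica $\nu^{(1)}$ is $r$-stable at every site and whose second replica has law $P$. Let $\omega_i$ and $\omega_{ij}$ be the spins of the second replica on a star and on a bond. Write $D(\cdot\|\cdot)$ for relative entropy and $\langle\cdot\rangle$ for the average over $\omega$ given $T$. Using the conditional laws of the first replica, set

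$$D_i=\big\langle D(\nu_i^{\omega_i}\|P_i)\big\rangle,\qquad D_{ij}=\big\langle D(\nu_{ij}^{\omega_{ij}}\|P_{ij})\big\rangle,\qquad \Delta=\mathbb E\Big[D_o-\tfrac12\sum_{j\sim o}D_{oj}\Big].$$

Then

$$S(P)+\beta e(P)=\psi_r,\qquad S(\nu)-S(P)+\beta e(\nu^{(1)})=\psi_r-\Delta .\tag{3}$$

To see this, use the chain rule and write each entropy as the mean of $-\ln P$ minus a relative entropy. The terms containing $\ln x$ cancel by the mass-transport principle, and the rest sum to (2). All terms are integrable, since a nonzero $x_{i\to j}$ lies in $[1/d_i,1]$. This also gives $D_{ij}\le\ln(4d_id_j/z)$.

The task is to prove $\Delta\ge0$. We divide each $D_{ij}$ between the two ends of the bond and show that every site can pay its shares out of $D_i$.

### C. An inequality at one site

Let $\Phi$ be the normal distribution function and $\rho=\Phi'/\Phi$. Let $a=0.506\ldots$ solve $\rho(a)=a$, and put

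$$g_0=\tfrac12a^2-\ln\Phi(a),\qquad \Sigma_0=\ln2-g_0=0.1992\ldots$$

Call a site *irregular* if $|d_i-c|>c^{2/3}$. Call it *bad* if it is within distance $R$ of an irregular site, and *good* otherwise. Put $u_{i\to j}=-\frac12\ln x_{i\to j}$. On every bond at a good site,

$$u_{i\to j},\ u_{j\to i}=(a+o(1))/\sqrt c\tag{4}$$

as $R,c\to\infty$ (Appendix B1). For such a bond define

$$\alpha_{ij}=\frac{u_{i\to j}+\beta/2}{\beta+u_{i\to j}+u_{j\to i}}=\tfrac12+o(1),\qquad \vartheta=\frac1{100c}.$$

Let $\mathrm{kl}(m|m')$ be the relative entropy between spins of means $m$ and $m'$, and let $\mathrm{kl}(m)=\mathrm{kl}(m|0)$. For a law on the bond with means $m_i,m_j$, let $D(j|i)$ be the conditional relative entropy of $\sigma_j$ given $\sigma_i$, with respect to $P_{ij}$. The share of site $i$ is

$$A_{ij}=(1-\alpha_{ij})D(j|i)+(\alpha_{ij}-\vartheta)\,\mathrm{kl}(m_j)+\vartheta\,\mathrm{kl}(m_i).\tag{5}$$

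It is convex in the law. By the chain rule, $A_{ij}+A_{ji}$ is the relative entropy of the bond. Also $A_{ij}\ge\vartheta(A_{ij}+A_{ji})$ and $A_{ij}\ge m_j^2/5$.

For a law $\nu$ on the star of $i$, write $m=m_i$, $q=d_i^{-1}\sum_jm_j^2$ and $\bar h=\nu(\sigma_ih_i)$. Call $\nu$ *exceptional* if $q\ge1/400$ and $\bar h\notin[\xi\sqrt{d_i},\,d_i/20]$.

**Lemma 2** (Appendix B). *Given $\xi>0$ there are $R$ and $\gamma\in(0,1)$ such that the following holds for all large $c$. For every good site $i$, every neighbour $k$ of $i$, and every law $\nu$ on the star under which $i$ is $r$-stable,*

$$D(\nu\|P_i)\ \ge\ \sum_{j\sim i}A_{ij}+\gamma A_{ki}+\frac{m^2}{100}-2\cdot\mathbf 1\{\nu\text{ exceptional}\}.$$

### D. Summation over the tree

Bad sites have positive density, so an exact result must account for them. Give a good site the weight $v_i=-\gamma/2$ and a bad site the weight $v_i=\ln(2(d_i+1)/\vartheta)$. Let $\mathcal R$ be the set of sites at which some self-avoiding path of positive total weight ends. It contains the bad sites and their neighbours. A *cluster* is a connected component of the bonds that touch $\mathcal R$.

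**Lemma 3** (Appendix C). *For fixed $R,\gamma$ and large $c$, all clusters are almost surely finite.*

**Proposition 4.** *There is an absolute constant $s_0>0$ such that, for each $\xi>0$ and all large $c$, $\Delta\ge0$ whenever the first replica satisfies*

$$\Pr\big(\sigma_oh_o\notin[3\xi\sqrt c,\ c/50]\big)\le s_0.\tag{6}$$

*Proof.* From now on $A_{ij}$ denotes the share evaluated at $\nu_{ij}^{\omega_{ij}}$ and averaged over $\omega_{ij}$, so that $A_{ij}+A_{ji}=D_{ij}$. Let $f_i=\langle\nu(\sigma_i|\omega_i)^2\rangle$. For $j\sim i$ let $n_j=\nu(\sigma_j|\omega_i)$ and $\bar n_j=\nu(\sigma_j|\omega_{ij})$.

Apply Lemma 2 to $\nu_i^{\omega_i}$ and average. The shares are convex and $\mathrm{kl}''\ge1$, so at a good site

$$D_i\ge\sum_jA_{ij}+\gamma A_{ki}+\frac{f_i}{100}+\frac15\sum_j\langle(n_j-\bar n_j)^2\rangle-2\Pr(\text{exceptional}\mid T).\tag{7}$$

*Step 1: an a priori bound.* Under an exceptional law, $\sigma_ih_i$ lies outside the interval in (6) with probability at least $1/40$. This follows from Markov's inequality and $0\le\sigma_ih_i\le d_i$. Sum (7) over good sites. Bonds touching a bad site contribute $o(1)$ as $c\to\infty$, because their density decays faster than any power of $c$. Hence either $\Delta\ge0$, or

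$$\mathbb E[f_o\mathbf 1\{o\text{ good}\}]\le8000s_0+o(1).\tag{8}$$

We may assume (8).

*Step 2: the error term.* For an exceptional law, the average over $j$ of either $(n_j-\bar n_j)^2$ or $\bar n_j^2$ is at least $1/1600$. By Markov's inequality the first alternative is absorbed by the fourth term of (7) when $c$ is large. Thus

$$D_i\ge\sum_jA_{ij}+\gamma A_{ki}+\frac{f_i}{100}-2\pi_i,\qquad \pi_i=\Pr\Big(\sum_j\bar n_j^2\ge\frac{d_i}{1600}\ \Big|\ T\Big).\tag{9}$$

At every site, good or bad, we also have $D_i\ge D_{ij}$ for each $j\sim i$.

*Step 3: payments.* Root each cluster at a uniformly chosen site. Define $\kappa_i=\min\{1,e^{-v_i}\kappa_{\mathrm{parent}}\}$, taking $\kappa_{\rm parent}=1$ when there is no parent. Then $\kappa_i=1$ outside $\mathcal R$.

A good site uses (9) with weight $\kappa_i$, choosing $k$ to be its parent. With the remaining weight $1-\kappa_i$ it pays for the whole bond to its parent. A bad site pays $\kappa_iD_{ij}$ on every bond, and a further fraction $1-d_i\kappa_i$ of the bond to its parent. Both schemes are convex combinations of valid lower bounds on $D_i$.

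A bond in no cluster receives at least $A_{ij}+A_{ji}=D_{ij}$. Now let $j$ be a child of $i$.

- If $j$ is good, the bond receives at least
$$\kappa_j(A_{ji}+\gamma A_{ij})+(1-\kappa_j)D_{ij}+\kappa_iA_{ij}\ \ge\ D_{ij}+\tfrac\gamma3\kappa_iA_{ij},$$
because $\kappa_j\le e^{\gamma/2}\kappa_i$.
- If $j$ is bad, it leaves at most $\frac12\vartheta\kappa_iD_{ij}$ unpaid. A bad parent covers this. A good parent pays $\kappa_iA_{ij}\ge\vartheta\kappa_iD_{ij}$, so at least half of its payment is surplus.

Every bond is therefore paid in full. The bond from a good site $i$ to a child $j$ has a surplus of at least $\gamma\kappa_i\langle\bar n_j^2\rangle/15$.

*Step 4: paying for the errors.* Let $i\in\mathcal R$ be good. All its neighbours but at most one are children, so $\pi_i\le(2000/d_i)\sum_{\rm children}\langle\bar n_j^2\rangle$. For large $c$ the surplus covers $2\kappa_i\pi_i$.

Let $i\notin\mathcal R$. Its neighbours are good. They have $\kappa_j\ge1/2$, since no path ending at such a neighbour has weight above $\gamma/2$. Each value of $\omega_{ij}$ has probability at least $1/5$, so Jensen's inequality gives $\bar n_j^2\le5f_j$. Hence $\pi_i=0$ unless $i$ has at least $c/20000$ neighbours in

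$$U=\{j:\ f_j\ge1/16000\text{ and } j\text{ has a neighbour outside }\mathcal R\}.$$

By (8), the density $p$ of $U$ is as small as we wish once $s_0$ is a small enough absolute constant. Approximate $U$ by sets determined by finite neighbourhoods and realise these on $G$. By (G3) with $\theta=10^{-12}$, the sites with at least $c/20000$ neighbours in $U$ have density at most $10^{-7}p$.

The remaining errors thus total at most $2\cdot10^{-7}p$. The terms $\kappa_jf_j/100$ with $j\in U$ supply more than $3\cdot10^{-7}p$ when $p>0$. Mass transport now gives $\Delta\ge0$. ∎

### E. The quenched average

We prove Theorem 1. Choose $\xi$ so that (G2) holds with $s=s_0/2$ and so that $P$ satisfies (6). The latter is possible because, under $P$ at a good site, $\sigma_ih_i/\sqrt c$ tends in law to a Gaussian conditioned to be positive.

*Upper bound.* It suffices to treat an arbitrary sequence $\varepsilon_N\to0$. Restrict to graphs that converge locally to $T$ and satisfy (G1) and (G2). By (G1), a configuration with $|\bar\sigma|\le1/100$ has $|h_i|>c/50$ on at most $CN/\sqrt c$ sites. Every limit profile $\nu$ is therefore $r$-stable and satisfies (6).

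Apply Proposition 4 to the product profile $\nu\otimes P$. By (3), $S(\nu)+\beta e(\nu)\le\psi_r$. Lemma 1 and Markov's inequality give the upper bound.

*Lower bound.* Take $Y$ from Lemma 1(2) for the profile $P$. Its square counts pairs whose limit profiles $\nu$ have both marginals equal to $P$. For these, (3) and Proposition 4 give $S(\nu)=2S(P)-\Delta\le2S(P)$. Hence $\mathbb EY^2\le e^{o(N)}(\mathbb EY)^2$, and $Y\ge\frac12\mathbb EY$ with probability at least $e^{-o(N)}$.

Let $Z_\lambda$ be the sum of $e^{-\beta NE}$ over all $\sigma$ with $|\bar\sigma|\le1/100$, with a factor $e^{-\lambda}$ for each site that is not $r$-stable. We have shown that $\ln Z_\lambda\ge N(\psi_r-o(1))$ with probability at least $e^{-o(N)}$. Resampling one bond changes $\ln Z_\lambda$ by at most $2\beta+4\lambda$. By the bounded-difference inequality, the same lower bound holds whp.

Finally take $\lambda=(3+|\psi_r|)/\varepsilon$. Configurations with more than $\varepsilon N$ violations are then negligible in $Z_\lambda$, and the others contribute at most $Z_P^{r,\varepsilon}$. ∎

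## III. Results for the ferromagnet

We now turn to the partition function $Z^{0,0}$ of [1], in which every spin is stable.

**Theorem 2.** *Given $\delta>0$, the following hold whp for every sufficiently large $c$.*

**(a)** *Every metastable configuration satisfies either*
$$|\bar\sigma|\le C/\sqrt c\quad\text{and}\quad|E|\le C\sqrt c,$$
*or*
$$|\bar\sigma|\ge1-C/\sqrt c\quad\text{and}\quad|E+c/2|\le C\sqrt c .$$

**(b)** *For $0\le\beta\le1/c$,*
$$\psi_2(c,\beta)-o_N(1)\le N^{-1}\ln Z_P^{0,0}\le\psi_0(c,\beta)+o_N(1).$$
*Both $\psi_0$ and $\psi_2$ tend to $\Sigma_0$ as $c\to\infty$, uniformly in this range of $\beta$.*

**(c)** *The ratio $Z_F^{0,0}/Z_P^{0,0}$ is exponentially small in $N$ for $0\le\beta c\le2\Sigma_0-\delta$, and exponentially large for $\beta c\ge2\Sigma_0+\delta$.*

*Parts (a) and (c) also hold when a sufficiently small fraction $\varepsilon$ of unstable sites is allowed.*

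*Proof.* We use the fact that any $\varepsilon N$ sites touch at most $o_\varepsilon(1)N$ bonds, where $o_\varepsilon(1)\to0$ as $\varepsilon\to0$.

(a) Suppose $\bar\sigma\ge0$. Stable minus spins have $h_i\le0$, so (G1) applied to the minus spins gives $\bar\sigma(1-\bar\sigma)\le C/\sqrt c$. Applied to both signs, it gives $E=-c\bar\sigma^2/2+O(\sqrt c)$. A small fraction of unstable sites only changes the constants.

(b) The upper bound follows from Theorem 1, and the limit of $\psi_r$ is computed in Appendix B1. For the lower bound, start from a configuration counted by $Z_P^{2,\varepsilon}$, and let $B$ be the set of sites that are not 2-stable. Flip spins with $\sigma_ih_i<0$ one at a time. The energy decreases, so the process ends in a metastable configuration.

A site outside $B$ with $d_i\ge2$ cannot flip until two of its neighbours have flipped. A leaf outside $B$ cannot flip before its neighbour, so it is never one of these two. If $4|B|$ such sites with $d_i\ge2$ flipped, the first $4|B|$ of them together with $B$ would form $5|B|$ sites spanning at least $8|B|$ bonds. This contradicts (G3) for small $\varepsilon$.

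So only $o_\varepsilon(1)N$ spins change, leaves included. The map is at most $e^{o_\varepsilon(1)N}$-to-one and does not raise the energy. By (a) its image lies in the paramagnetic class. Theorem 1 with $r=2$ gives the bound.

(c) The aligned configuration and part (a) give
$$e^{\beta M}\le Z_F\le\exp\big(\beta M+CN\ln c/\sqrt c\big).$$
For $\beta\le1/c$, compare this with $N^{-1}\ln Z_P=\Sigma_0+o(1)$ as $c\to\infty$. For larger $\beta$, the slope of $N^{-1}\ln Z_P$ in $\beta$ is at most $C\sqrt c$ by (a), while that of $\beta M/N$ is $c/2+o(1)$. ∎

Thus for $\beta c\le2\Sigma_0-\delta$ the RS value $\psi_0$ is the free energy of all almost stable configurations. In particular, $\psi_0(c,0)$ is their quenched entropy.

At $\beta=(2\Sigma_0+o(1))/c$ the weight passes from one class to the other, and the energy density jumps by $c/2-O(\sqrt c)$. No metastable configuration has an energy or a magnetisation in between. The transition at large connectivity is therefore of first order.

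## IV. Bonds of random sign

Let the bonds carry independent signs $J_{ij}$, positive with an arbitrary probability, and put $t_{ij}=J_{ij}\sigma_i\sigma_j$. This includes the Viana–Bray spin glass, left open in [1]. It also includes the antiferromagnet, whose metastable configurations are the locally maximal cuts.

**Theorem 3.** *At $\beta=0$, Theorem 1 and Theorem 2(b) hold for every such sign distribution, with $Z$ in place of $Z_P$.*

*Proof.* Regard the signs as part of the local structure, both on $T$ and in Lemma 1. On the star of $i$, replace $\sigma_j$ by $J_{ij}\sigma_j$. The shares (5) are invariant under this change, so Lemma 2 still applies.

The condition $\bar h\le d_i/20$ enters Appendix B only to bound $\beta\bar h$. At $\beta=0$ it can be dropped, together with the upper limit in (6). Neither (G1) nor a restriction on $\bar\sigma$ is then needed. The proofs of (G2), (G3), Proposition 4 and the flipping argument do not depend on the signs. ∎

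## V. Conclusion

At large finite connectivity, the paramagnetic RS solution gives the exact quenched entropy of almost stable configurations, whatever the bias of the bond signs. The formula is that of a degree-constrained subgraph problem. In the ferromagnet this phase ends in a first-order transition.

Two limitations remain. We have not closed the gap between $\psi_2$ and $\psi_0$ for configurations with no unstable spin. The constant $c_0$ is not explicit, so our results say nothing about the small connectivities simulated in [1].

## Appendix A: Counting

We follow the approach of [12,13]. For a half-bond $e$ at site $i$, let $\tau_0(e)$ be trivial. Let $\tau_{n+1}(e)$ be the multiset of the $\tau_n(e')$, where $e'$ runs over the partners of the other half-bonds at $i$. Fix $\ell$ and colour $e$ by $(\tau_\ell(e),\tau_\ell(\text{partner of }e))$. The *type* of a site is its multiset of colours.

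Since $\tau_\ell$ determines $\tau_n$ for $n\le\ell$, induction on $n$ shows that re-pairing half-bonds of mirror-image colours preserves all colours. Given the colours, the pairing is therefore uniform among such pairings.

Encode a configuration by giving each site its spin and a guess for the spin across each of its half-bonds. Order half-bonds of equal colour at random. This defines empirical laws $\nu_{\mathsf t}$ on the $n_{\mathsf t}$ sites of type $\mathsf t$, and $\nu_g$ on the $n_g$ half-bonds of colour $g$.

There are at most $\exp[\sum n_{\mathsf t}H(\nu_{\mathsf t})+o(N)]$ encodings with given laws. All guesses can be correct only if the counts on mirror colours are compatible. In that case Stirling's formula gives this event the probability $\exp[-\frac12\sum n_gH(\nu_g)+o(N)]$.

Local convergence and $M/N\to c/2$ imply that finitely many types carry all but an arbitrarily small fraction of the sites and half-bonds. This justifies the error terms and shows that there are $e^{o(N)}$ families of laws.

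The resulting exponent is $S_\ell(\nu)$, obtained from $S(\nu)$ by replacing $\nu_o$ and $\nu_{oj}$ with their conditional expectations given the type and the colour. It is continuous in $\nu$, and it tends to $S(\nu)$ as $\ell\to\infty$ by martingale convergence.

For part 1, the limit profiles form a compact set. Cover it by finitely many neighbourhoods, on each of which some $S_\ell$ is at most $\sup S+\delta$. The energy is continuous, which gives the weighted version.

For part 2, draw the encodings independently from the laws conditioned on the types. Changing $o(N)$ guesses makes the counts compatible. This yields the exponent $S_\ell(\nu)$, and we let $\ell\to\infty$ slowly with $N$. ∎

## Appendix B: Proof of Lemma 2

We use that $\rho$ is convex and $-1<\rho'<0$ [16]. Moreover $\rho'=-\rho(x+\rho)$, so $\rho'(a)=-2a^2$.

### 1. Messages at good sites

We have $e^{2u_{i\to j}}=\Pr(K\le b)/\Pr(K\le b-1)$, where $K$ is a sum of $d_i-1$ independent Bernoulli variables with odds at most one. Since $\Pr(K=n)/\Pr(K=n-1)\le(d_i-n)/n$, this ratio is largest for fair coins. So $0\le\sqrt c\,u_{i\to j}\le\rho(0)+o(1)<1$ whenever $i$ is not irregular.

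If moreover the incoming values $\sqrt c(\beta+u_{l\to i})$ lie in $[0,1]$, the local limit theorem gives $\sqrt c\,u_{i\to j}=\rho(\text{their mean})+o(1)$. On $[0,\infty)$ we have $|\rho'|\le2/\pi$. Iterating through $R$ layers proves (4).

Fix a good site $i$ with $d=d_i$, and write

$$y_j=\beta+u_{j\to i},\qquad\eta_j=y_j+u_{i\to j},\qquad\mu_j=\tanh y_j,\qquad\theta_j=\tanh\eta_j,\qquad\alpha_j=\alpha_{ij}.$$

Let $F(\mu)$ be the probability that independent signs $t_j$ with means $\mu_j$ make $i$ stable, so that $F\to\Phi(a)$. Under $P_i$ the $t_j$ have this product law conditioned on stability, and their means are $\theta_j$. Equation (2) can be rewritten as

$$\psi_r=\ln2+\frac{\beta c}2+\mathbb E\ln F+\frac c2\,\mathbb E\ln\frac{(1+zx_1)(1+zx_2)}{2(1+zx_1x_2)} .$$

At good sites the last logarithm equals $-\beta-(a^2+o(1))/c$. Bad sites are negligible, since $|\ln F|\le d\ln2$ and the last logarithm is bounded. Hence $\psi_r\to\Sigma_0$.

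### 2. The Gaussian limit

Suppose Lemma 2 fails. Then there is a sequence of counterexamples with $R,c\to\infty$ and $\gamma\to0$. Put $\mathcal G=D(\nu\|P_i)-\sum_jA_{ij}$.

Let $p_\pm=(1\pm m)/2$, and let $\nu^\sigma$ be the law of $(t_j)$ given $\sigma_i=\sigma$. Let $\mathcal T_\sigma$ be the relative entropy of $\nu^\sigma$ with respect to the product of its marginals. Let $I_j$ be the mutual information of $\sigma_i$ and $\sigma_j$. Using $(1-\alpha_j)\eta_j=y_j-\beta/2$, we find

$$\mathcal G=\mathrm{kl}(m)+\sum_\sigma p_\sigma\mathcal T_\sigma+\sum_j\alpha_jI_j-\frac{\beta\bar h}2+\vartheta\sum_j[\mathrm{kl}(m_j)-\mathrm{kl}(m)]-g_0+o(1).\tag{10}$$

The constant here is $\ln F+\sum_j[\ln\cosh y_j-(1-\alpha_j)\ln\cosh\eta_j]=-g_0+o(1)$.

Since $g_0<1/2$, $\beta\bar h\le1+o(1)$ and $A_{ki}$ is bounded, (10) proves the lemma for exceptional laws. The counterexamples are thus not exceptional, and $\sum I_j=O(1)$.

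Pinsker's inequality gives $\bar h\le d\sqrt q+O(\sqrt d)$. So $\beta\bar h/2\le1/40+o(1)$ for either value range of $q$. If $|m|\to1$, then (10) gives $\liminf\mathcal G\ge\Sigma_0-1/40-1/100$, a contradiction. We may therefore assume that $p_\pm$ are bounded below.

Let $m_j^\sigma=\nu(\sigma_j|\sigma_i=\sigma)$, $V=\sum_j(1-m_j^2)$ and $Q_\sigma=\sum_j|m_j^\sigma-m_j|$. We have
$$\mathrm{kl}(x|y)\ge\frac{(x-y)^2}{2(1-y^2)+4|x-y|},$$
so the Cauchy–Schwarz inequality gives

$$\sum_jI_j\ge\sum_\sigma p_\sigma\frac{Q_\sigma^2}{2V+4Q_\sigma}.\tag{11}$$

Hence $Q_\sigma=O(\sqrt V+1)$. The numbers $M_\sigma=\sigma\sum_jm_j^\sigma/\sqrt V$ are nonnegative by stability, and $\bar h\le\sqrt V(M_++M_-)\le Q_++Q_-$. As $\nu$ is not exceptional, $V$ is of order $d$. So $M_\pm$ are bounded and $\beta\bar h\to0$.

Pass to a subsequence along which $m,q,M_\pm$ converge, with $m\ge0$ by symmetry. By (11),
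$$\liminf\sum_j\alpha_jI_j\ge\tfrac14p_+p_-(M_++M_-)^2 .$$

Put $a_\pm=a(1\mp m)$. In the variational formula for $\mathcal T_\sigma$, use the test function $-a_\sigma\sum_j(t_j-\sigma m_j^\sigma)/\sqrt V$ on the stable set. The central limit theorem applies, and Hoeffding's inequality controls the exponential moments. This gives
$$\liminf\mathcal T_\sigma\ge-\tfrac12a_\sigma^2-\ln\Phi(M_\sigma-a_\sigma).$$

Now use $x^2/4\ge2ax-4a^2$ and define $L(s)=\min_x[sx-\ln\Phi(x)]$. The first three terms of (10) are at least, in the limit,

$$\Gamma(m)=\mathrm{kl}(m)-\tfrac12a^2(1-m^2)+p_+L(a(1-m))+p_-L(a(1+m)).$$

We have $\Gamma(0)=g_0$ and $L'(a)=a$. Also $L''(s)=1/\rho'(x)$, where $\rho(x)=s$. The properties of $\rho$ give $L''(s)\ge-1/(2a^2)$ for $s\ge a$, and $L''(s)\ge-1/(2as)$ for $s\le a$. With $k(m)=m+(1-m)\ln(1-m)$, integration yields

$$L(a(1+m))-L(a)\ge a^2m-\tfrac14m^2,\qquad L(a(1-m))-L(a)\ge-a^2m-\tfrac12k(m).$$

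Next, $2\,\mathrm{kl}(m)=k(m)+k(-m)$, and on $[0,1]$ we have $k(m)\ge m^2/2$ and $k(-m)\ge3m^2/8$. Therefore

$$\Gamma(m)-g_0\ge\tfrac12k(-m)-\tfrac12a^2m^2\ge m^2/20 .$$

It follows that $\liminf\mathcal G\ge m^2/25+q/200$. For counterexamples this forces $m,q\to0$. Equality must then hold in the minimisation defining $L(a)$, so $M_\pm\to2a$.

### 3. Expansion of the constrained measure

Write $\theta_j+\delta_j$ for the means under $\nu^\sigma$. Put $X_\sigma=d^{-1/2}\sum\delta_j$ and $q_\sigma=d^{-1}\sum\delta_j^2$. Both tend to zero by the preceding step, although individual $\delta_j$ need not. Let $P^t$ be the law of $(t_j)$ under $P_i$. We claim that

$$D(\nu^\sigma\|P^t)-\sum_j\mathrm{kl}(\theta_j+\delta_j|\theta_j)\ge\frac{a^2X_\sigma^2}{1-2a^2}-a^2q_\sigma-o(X_\sigma^2+q_\sigma).\tag{12}$$

Drop the index $\sigma$ on $X$. By the variational formula, the left side is at least $\lambda X-\ln\Lambda$ for any real $\lambda$, where

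$$\Lambda=P^t\Big[e^{\lambda\sum_j(t_j-\theta_j)/\sqrt d}\prod_j\Big(1+\delta_j\frac{t_j-\theta_j}{1-\theta_j^2}\Big)\Big].$$

The linear terms of $\Lambda$ vanish exactly.

The function $F$ is symmetric and affine in each variable. By the local limit theorem for differences, its mixed derivatives of order $n\le3$ equal $d^{-n/2}(\Phi^{(n)}(a)+o(1))$. Also $\partial_jF-\partial_kF=(\mu_k-\mu_j)\partial_j\partial_kF$, and the same identity holds for the derivatives of $F$. Since $\mu_k-\mu_j=o(d^{-1/2})$, two facts follow.

- The differences $\theta_j-\mu_j=(1-\mu_j^2)\partial_j\ln F$ are independent of $j$ up to $O(d^{-3/2})$. Hence so are the products $\alpha_j\theta_j$.
- For $j\ne k$, the covariances $(1-\mu_j^2)(1-\mu_k^2)\partial_j\partial_k\ln F$ of $t_j,t_k$ equal $-(2a^2+o(1))/d$. They are independent of $j,k$ up to $o(d^{-2})$.

The quadratic part of $\Lambda$ is therefore

$$-a^2(X^2-q_\sigma)+(1-2a^2)(\lambda X+\lambda^2/2)+o(X^2+q_\sigma+\lambda^2).$$

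The choice $\lambda=2a^2X/(1-2a^2)$ gives (12), provided the higher terms are $O((|X|+\sqrt{q_\sigma}+|\lambda|)^3)$. By Cauchy's estimate, it suffices to show that $\Lambda$ is bounded for complex arguments whenever $|X|$, $d^{-1}\sum|\delta_j|^2$ and $|\lambda|$ are below a small absolute constant.

Stability means $\sum t_j\ge r'$, where $r'=d-2b(d)\le3$. With $\zeta=d^{-1/2}+\mathrm i\varphi$,

$$\mathbf 1\Big\{\sum t_j\ge r'\Big\}=\frac1\pi\int_{-\pi/2}^{\pi/2}\frac{e^{\zeta(\sum t_j-r')}}{1-e^{-2\zeta}}\,d\varphi .$$

Put $\varphi'=|\varphi|+d^{-1/2}$. Averaging over $t_j$ with mean $\mu_j$ produces the factor

$$\cos\varphi+O(\varphi'/\sqrt d)+\delta_j\big(g+O(\varphi'/d)\big).$$

Here $g=O(\varphi')$ does not depend on $j$, by the first fact above. Using $|w|^2\le e^{|w|^2-1}$, the product of these factors has modulus at most $\exp(-d\varphi^2/8+C\sqrt d\,|\varphi|+C)$. The remaining factors are $O(\sqrt d)$, and $F$ is bounded below. So $\Lambda$ is bounded, which proves (12).

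### 4. The contradiction

By the chain rule, exactly,

$$\mathcal G=\mathrm{kl}(m)+\sum_\sigma p_\sigma\,[\text{left side of (12)}]+\sum_j\alpha_j[D(i|j)-\mathrm{kl}(m)]+\vartheta\sum_j[\mathrm{kl}(m_j)-\mathrm{kl}(m)].$$

Let $\hat m_j=(m+\theta_j\sigma_j)/(1+m\theta_j\sigma_j)$ and $w_j=\nu(\sigma_i|\sigma_j)-\hat m_j$. Then

$$D(i|j)-\mathrm{kl}(m)=\nu\big(\mathrm{kl}(\hat m_j+w_j|\hat m_j)\big)-\nu\big(\ln(1+m\theta_j\sigma_j)\big).\tag{13}$$

Put $V'=\sum_j\mathrm{Var}\,w_j$ and $\mathcal N=m^2+X_+^2+X_-^2+q+V'$.

The first term of (13) is at least $\frac12\nu(w_j^2)$, and direct calculation gives
$$\nu(w_j)=\frac{\theta_j(1-m^2)(m\theta_j-m_j)}{1-m^2\theta_j^2}.$$
Its sum against $\alpha_j$ is thus at least $a^2q+V'/4-o(\mathcal N)$.

Regressing $\sigma_j$ on $\sigma_i$ gives
$$\delta_j^\sigma=\sigma m_j+O\big(\sqrt{\mathrm{Var}\,w_j}+\theta_j|m|+\theta_jm_j^2\big).$$
Hence $q_\sigma=q+o(\mathcal N)$, and the term $a^2q$ just found cancels the term $-a^2q_\sigma$ of (12).

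For the second term of (13), use $m_j=m\theta_j+p_+\delta_j^+-p_-\delta_j^-$ and the near constancy of $\alpha_j\theta_j$. Its sum against $\alpha_j$ equals $-a^2m^2-\frac a2m(X_+-X_-)+o(\mathcal N)$. Altogether,

$$\mathcal G\ge\Big(\frac12-a^2\Big)m^2-\frac a2m(X_+-X_-)+\frac{a^2(X_+^2+X_-^2)}{2(1-2a^2)}+\frac{V'}4+\frac{q-m^2}{200}-o(\mathcal N).$$

The minimum of the first three terms over $X_\pm$ is $(1-2a^2)m^2/4\ge m^2/10$. So $\mathcal G-m^2/100$ is at least a fixed positive multiple of $\mathcal N$.

On the other hand, $D(i|k)\le C(\nu(w_k^2)+m^2)$ and $\vartheta\,\mathrm{kl}(m_k)\le Cq$. Thus $A_{ki}\le C\mathcal N$. As $\gamma\to0$, the supposed counterexamples satisfy the inequality of Lemma 2, a contradiction. ∎

## Appendix C: Finiteness of the clusters

Suppose the cluster of $o$ is infinite. For every $n$ it contains a path of $n$ sites starting at $o$, at least $(n-1)/2$ of which lie in $\mathcal R$. Each of these ends a path of positive weight, which meets the first path in an interval.

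A minimal subcover by these intervals splits into two disjoint families, one of which covers at least $(n-1)/4$ sites. Since $T$ is a tree, the corresponding positive paths are disjoint. Their union with the first path is a subtree $K$ of maximum degree four, in which
$$\sum_{i\in K\text{ bad}}(v_i+\gamma/2)\ge\gamma|K|/12 .$$

Join each bad site of $K$ to a nearest irregular site. This gives a subtree $K'$ with $|K'|\le(R+1)|K|$. Its degrees, and the number of bad sites joined to any one irregular site, are bounded in terms of $R$. Hence, for some $\gamma'=\gamma'(R,\gamma)>0$,

$$\sum_{i\in K'\text{ irregular}}\ln(c+d_i)\ge\gamma'|K'|.\tag{14}$$

The expected number of $k$-site subtrees containing $o$ is at most $(ec)^k$. Given such a subtree, its sites have independent Poisson($c$) numbers of further neighbours. For $\lambda=(3/\gamma')\ln c$ and large $c$,

$$\mathbb E\big[(c+d_i)^\lambda\mathbf 1\{i\text{ irregular}\}\big]\le e^{O(\ln^2c)-\Omega(c^{1/3})}\le1 .$$

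By Markov's inequality, (14) has probability at most $2^kc^{-3k}$. Since $\sum_k(2e/c^2)^k<\infty$, only finitely many such subtrees exist, almost surely. This contradicts their existence for every $n$. Unimodularity extends the conclusion from $o$ to all sites. ∎

## Appendix D: Estimates on the graph

For (G1), the sum is a sum of bounded independent terms, with mean $O(c)$ and variance $O(cN)$. Apply Bernstein's inequality and a union bound over the $4^N$ pairs $(\sigma,U)$.

For (G2), fix $\sigma$ and a set $U$ of $sN\le N/2$ sites. Given the bonds inside $U$, the fields on $U$ are independent, with variance at least $c/3$. By the Berry–Esseen theorem, each lies in $[-3\xi\sqrt c,3\xi\sqrt c]$ with probability at most $C(\xi+c^{-1/2})$. The union bound $4^N[C(\xi+c^{-1/2})]^{sN}$ tends to zero for small $\xi$ and large $c$.

For (G3), the probability that some $k$ sites span at least $Lk$ bonds is at most $[(eN/k)(eck/2LN)^L]^k$. Sum over $k$, with $L=\theta c$ or $L=3/2$.
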